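\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of Bressoud's conjecture\\[4pt] and its overpartition analogue}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm
\noindent{\bf Abstract.} Bressoud's conjecture $A_j=B_j$ was proved by Kim for $j=1$, and by He, Ji and Zhao, through an overpartition analogue, for $j=0$. Both proofs rest on long bijective constructions. We give one short argument that proves both cases and the overpartition analogue. We iterate a $q$-difference equation of Andrews' type, and show that at each step the unwanted terms cancel under a single exchange of tails. The only result used without proof is Jacobi's triple product identity.

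\section{Introduction}

In his memoir of 1980, Bressoud \cite{B80} proposed a family of partition identities that contains the theorems of Euler, Schur, Rogers-Ramanujan-Gordon and Andrews-G\"ollnitz-Gordon. We begin with its statement. A partition of $n$ is written $\pi=(\pi_1,\ldots,\pi_\ell)$, with positive parts in non-increasing order and with sum $|\pi|=n$. Fix a positive integer $\eta$ and integers
\[
0<\alpha_1<\cdots<\alpha_\lambda<\eta\quad\text{with}\quad \alpha_i+\alpha_{\lambda+1-i}=\eta\quad(1\le i\le\lambda).
\]
All parts of partitions and overpartitions in this paper are congruent to one of $0,\alpha_1,\ldots,\alpha_\lambda$ modulo $\eta$. We suppress the parameters $\alpha_1,\ldots,\alpha_\lambda,\eta,k,r$ from the notation.

\begin{defi}[Bressoud]\label{defA}
Let $j\in\{0,1\}$ and $k+j/2>r\ge\lambda\ge0$, and put $L=\eta(2k-\lambda+j)$. Then $A_j(n)$ counts the partitions of $n$ that have no part $\equiv\pm\eta(r-\lambda/2)\pmod L$ and obey the following rules.
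\begin{itemize}
\item[\rm(1)] For even $\lambda$: repeated parts are multiples of $\eta$, and no part is a multiple of $L$.
\item[\rm(2)] For odd $\lambda$ and $j=1$: repeated parts are multiples of $\eta/2$, and no part is an odd multiple of $\eta$ or a multiple of $L$.
\item[\rm(3)] For odd $\lambda$ and $j=0$: repeated parts are multiples of $\eta/2$ but not odd multiples of $L/2$, and no part is an odd multiple of $\eta$ or a multiple of $2L$.
\end{itemize}
\end{defi}

\begin{defi}[Bressoud]\label{defB}
Let $j\in\{0,1\}$ and $k\ge r\ge\lambda\ge0$. Then $B_j(n)$ counts the partitions $\pi=(\pi_1,\ldots,\pi_\ell)$ of $n$ with the following properties.
\begin{itemize}
\item[\rm(B1)] Repeated parts are divisible by $\eta$.
\item[\rm(B2)] Whenever $i+k-1\le\ell$, we have $\pi_i\ge\pi_{i+k-1}+\eta$, strictly if $\pi_i$ is divisible by $\eta$.
\item[\rm(B3)] Fewer than $r$ parts are $\le\eta$.
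\item[\rm(B4)] Whenever $i+k-2\le\ell$ and $\pi_i\le\pi_{i+k-2}+\eta$, strictly if $\pi_i$ is not divisible by $\eta$, we have
\[
\lfloor\pi_i/\eta\rfloor+\cdots+\lfloor\pi_{i+k-2}/\eta\rfloor\equiv r-1+V_\pi(\pi_i)\pmod{2-j}.
\]
Here $V_\pi(y)$ counts the parts $\le y$ that are not divisible by $\eta$.
\end{itemize}
\end{defi}

\begin{conj}[Bressoud]\label{conj}
If $j\in\{0,1\}$, $k+j/2>r\ge\lambda\ge0$ and $r\geq1$, then $A_j(n)=B_j(n)$ for all $n\ge0$.
\end{conj}

The hypothesis $r\ge1$ is usually left implicit. It is needed because no partition satisfies (B3) when $r=0$.

Special cases are due to Andrews \cite{A69,A74}, Bressoud \cite{B79,B80}, and Kim and Yee \cite{KY}. Kim \cite{Kim} proved the case $j=1$ by bijections. He, Ji and Zhao \cite{HJZ1,HJZ2} settled the case $j=0$ by passing to overpartitions \cite{CL}, in which the first copy of each part size may carry a bar. Parts are ordered by $1<\overline1<2<\overline2<\cdots$, and adding $\eta$ to a part does not affect its bar. They introduced the following two functions.

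\begin{defi}[He-Ji-Zhao]
Let $k>r\ge\lambda\ge0$. Then $\overline A_1(n)$ counts the overpartitions of $n$ in which every non-overlined part is an integer allowed as a repeated part in the definition of $A_0$, and in which, if $\lambda$ is odd, every overlined odd multiple of $\eta/2$ is an odd multiple of $\eta(2k-\lambda)/2$.
\end{defi}

\begin{defi}[He-Ji-Zhao]\label{defOB}
Let $j\in\{0,1\}$ and $k\ge r\ge\lambda\ge0$. Then $\overline B_j(n)$ counts the overpartitions of $n$ whose non-overlined parts are multiples of $\eta$ and which satisfy {\rm(B2)--(B4)}, where ``divisible by $\eta$'' is read as ``non-overlined'' and ``not divisible by $\eta$'' as ``overlined'' throughout.
\end{defi}

We work with formal Laurent series in $q$, and write $(a;q)_n=\prod_{0\le i<n}(1-aq^i)$ and $(a_1,\ldots,a_s;q)_\infty=\prod_i(a_i;q)_\infty$. Our purpose is to give a short proof of the following theorem, which combines the product formulas of \cite{Kim,HJZ1,HJZ2}.

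\begin{thm}\label{main}
Let $j,\delta\in\{0,1\}$, $k\ge r\ge\lambda\ge0$ and $k+j-1\ge\max(\lambda+\delta,1)$. Put $M=2k-\lambda+j-\delta$ and $\rho=r-\lambda/2$. Then
\begin{equation}\label{product}
\frac{(-q^\eta;q^\eta)_\infty^{\delta}\,(-q^{\alpha_1},\ldots,-q^{\alpha_\lambda};q^\eta)_\infty\,(q^{\eta\rho},q^{\eta(M-\rho)},q^{\eta M};q^{\eta M})_\infty}{(q^\eta;q^\eta)_\infty}
\end{equation}
equals $\sum_{n\ge0}B_j(n)q^n$ if $\delta=0$, and equals $\sum_{n\ge0}\overline B_j(n)q^n$ if $\delta=1$.
\end{thm}

The case $j=\delta=1$ contains \cite[Theorem 1.9]{HJZ2}. The partition identities follow by reading off the product.

\begin{thm}[Kim; He-Ji-Zhao]\label{AB}
Conjecture \ref{conj} is true. Moreover, $\overline A_1(n)=\overline B_1(n)$ for $k>r\ge\lambda\ge0$, $r\ge1$ and $n\ge0$.
\end{thm}

\pf We check that \eqref{product} with $\delta=0$ generates $A_j$, as Bressoud observed. Here $L=\eta M$ and $0<\rho<M/2$, so the classes $0$, $\pm\eta\rho$ and $L/2$ modulo $L$ are distinct. For even $\lambda$ the claim is now immediate. For odd $\lambda$, one of the $\alpha_i$ is $\eta/2$, and we use
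\[
\frac{(-q^{\eta/2};q^\eta)_\infty}{(q^\eta;q^\eta)_\infty}=\frac{(q^\eta;q^{2\eta})_\infty}{(q^{\eta/2};q^{\eta/2})_\infty},
\]
together with $(q^L;q^L)_\infty=(q^{2L};q^{2L})_\infty(q^{L/2},-q^{L/2};q^L)_\infty$ if $j=0$. Next, splitting off the overlined multiples of $\eta$ and erasing the other bars shows that $\sum\overline A_1(n)q^n=(-q^\eta;q^\eta)_\infty\sum A_0(n)q^n$. This is \eqref{product} with $j=\delta=1$. Now apply Theorem \ref{main}. \qed

The earlier proof for $j=0$ has two stages. A bijection in \cite{HJZ1} relates $B_0$ to $\overline B_1$. A second bijection in \cite{HJZ2}, extending Kim's, lowers $\lambda$ by two, until the known cases $\lambda=0$ and $\lambda=1$ are reached. Both are assembled from several operations on Gordon markings. Our proof needs no markings, no induction on $\lambda$ and no known case of the conjecture, and it treats $B_0$ directly. In exchange, it does not produce explicit bijections.

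From now on the hypotheses of Theorem \ref{main} are in force. Put
\[
p=q^\eta,\qquad \nu=2-j,\qquad K=k+1-\nu,\qquad R_0=\{\alpha_1,\ldots,\alpha_\lambda\}.
\]
Let $R=R_0$ if $\delta=0$ and $R=R_0\cup\{0\}$ if $\delta=1$, so that $K\ge\max(|R|,1)$. Write $\sigma(S)$ for the sum of the elements of a set $S$, and let $E(z)=\prod_{a\in R}(1+zq^a)$. For $x\in\{p,p^2,p^3,\ldots\}$ and $t\in\mathbb Z$, define
\begin{align}
c_n(x)&=(-1)^nx^{Kn}p^{Kn^2+\nu\binom{n+1}2}\,
\frac{(-x;p)_\infty^{1-j}\prod_{i=1}^nE(p^{-i})\prod_{i\ge n}E(xp^i)}{(p^\nu;p^\nu)_n\,(x^\nu p^{\nu n};p^\nu)_\infty},\label{cn}\\[4pt]
H_t(x)&=\sum_{n\ge0}c_n(x)\bigl(p^{-nt}-(xp^n)^t\bigr).\label{Ht}
\end{align}

\begin{thm}\label{series}
The series $H_t(x)$ have the following properties.
\begin{itemize}
\item[\rm(a)] $H_{-t}(x)=-x^{-t}H_t(x)$ for all $t$. In particular, $H_0(x)=0$.
\item[\rm(b)] $H_t(x)\in1+x\mathbb Z[[q]]$ for $1\le t\le k$.
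\item[\rm(c)] For $t\ge0$,
\[
H_t(x)=\sum_{f=0}^{t-1}\sum_{S\subseteq R}x^{f+|S|}q^{\sigma(S)}H_{k-g-|S|}(xp),
\]
where $g$ is the least integer with $g\ge f$ and $g\equiv t-1\pmod\nu$.
\item[\rm(d)] $\sum_{S\subseteq R_0}q^{\sigma(S)}H_{r-|S|}(p)$ equals the product \eqref{product}.
\end{itemize}
\end{thm}

We claim no novelty for Theorem \ref{series}. For $j=1$, these are Andrews' well-poised series and $q$-difference equations \cite{A68}, which extend those of Rogers and Selberg. For $j=0$ and $|R|\le2$ they appear in Lovejoy and Mallet \cite[Proposition 3.1]{LM}, following \cite{B79,CLM}. The closest predecessor of our approach is Andrews' treatment of the case $j=1$, $\eta=\lambda+1$ by $q$-difference equations, first for $k\ge2\lambda-1$ \cite{A69} and then for $k\geq\lambda$ in the memoir \cite{A74}. Iterating such equations and passing to the limit is also familiar from Andrews and Baxter \cite{AB}.

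The difficulty is that iterating (c) produces negative subscripts, as well as partitions that violate (B2) or (B4). Our contribution is an involution showing that all these terms cancel. It adapts the exchange of tails used by Lindstr\"om \cite{Lin} and by Gessel and Viennot \cite{GV} for intersecting paths.

Section 2 verifies Theorem \ref{series}. Section 3 constructs the involution and proves Theorem \ref{main}. Section 4 shows one cancelling pair.

\section{Proof of Theorem \ref{series}}

Since $K\ge|R|$ and $n^2\ge\binom{n+1}2$, the expression $p^{Kn^2}\prod_{i=1}^nE(p^{-i})$ is a polynomial in $q$. Hence
\begin{equation}\label{order}
c_n(x)\in x^{Kn}p^{\nu\binom{n+1}2}\,\mathbb Z[[q]].
\end{equation}
So \eqref{Ht} and all the sums below converge formally. Property (a) holds term by term.

\medskip
\noindent{\it Proof of} (b). Let $x=p^m$. The term $n=0$ of \eqref{Ht} lies in $1+x\mathbb Z[[q]]$. By \eqref{order}, a term with $n\ge1$ is divisible by $p$ to the power
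\[
Kmn+\nu n-kn=n\bigl(K(m-1)+1\bigr)\ge m.
\]

\noindent{\it Proof of} (c). Define $J_i=\sum_{S\subseteq R}x^{|S|}q^{\sigma(S)}H_{i-|S|}(xp)$. Inserting \eqref{Ht} and summing over $S$ gives
\begin{equation}\label{J}
J_i=\sum_{n\ge0}c_n(xp)\Bigl(p^{-ni}E(xp^n)-(xp^{n+1})^iE(p^{-n-1})\Bigr).
\end{equation}
Put $u=(1+x)^{1-j}$. Comparing factors in \eqref{cn}, we find
\begin{align*}
(1-x^\nu p^{\nu n})\,c_n(x)&=u\,p^{-Kn}E(xp^n)\,c_n(xp),\\
(1-p^{\nu(n+1)})\,c_{n+1}(x)&=-u\,x^Kp^{(k+1)(n+1)}E(p^{-n-1})\,c_n(xp).
\end{align*}
On the other hand, \eqref{Ht} gives
\[
H_t(x)-H_{t-\nu}(x)=\sum_{n\ge0}(xp^n)^{t-\nu}(1-x^\nu p^{\nu n})c_n(x)+\sum_{n\ge1}p^{-nt}(1-p^{\nu n})c_n(x).
\]
Replace $n$ by $n+1$ in the second sum and substitute the two relations. As $K+\nu=k+1$, the result is $ux^{t-\nu}$ times \eqref{J} with $i=k+1-t$. Thus, for every integer $t$,
\begin{equation}\label{diff}
H_t(x)-H_{t-\nu}(x)=\sum_{f=t-\nu}^{t-1}x^fJ_{k-(t-1)}.
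\end{equation}

We must show that $H_t(x)=\sum_{f=0}^{t-1}x^fJ_{k-g}$. By \eqref{diff}, this statement passes from $t-\nu$ to $t$ whenever $t\ge\nu$. It holds for $t=0$ by (a). The only other initial case is $\nu=2$, $t=1$. There (a) turns \eqref{diff} into $(1+x^{-1})H_1(x)=(1+x^{-1})J_k$, as required.

\medskip
\noindent{\it Proof of} (d). Let $E_0(z)=\prod_{a\in R_0}(1+zq^a)$, so that $E(z)=(1+z)^\delta E_0(z)$. Since $R_0$ is invariant under $a\mapsto\eta-a$, we have
\begin{equation}\label{sym}
E_0(p^{-i})=p^{-\lambda(2i-1)/2}E_0(p^{i-1}).
\end{equation}
Summing over $S$ as in \eqref{J} and using \eqref{sym}, we see that the sum in (d) equals
\begin{align*}
&\sum_{n\ge0}c_n(p)\Bigl(p^{-nr}E_0(p^n)-p^{(n+1)r}E_0(p^{-n-1})\Bigr)\\
&\qquad=\sum_{n\ge0}c_n(p)E_0(p^n)\,p^{-nr}\bigl(1-p^{(2n+1)\rho}\bigr).
\end{align*}
Apply \eqref{sym} and $1+p^{-i}=p^{-i}(1+p^i)$ to the finite product in \eqref{cn}. Because $(-p;p)^{1-j}_\infty/(p^\nu;p^\nu)_\infty=1/(p;p)_\infty$ and $2K+\nu=2k+j$, we get
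\[
c_n(p)E_0(p^n)=(-1)^np^{(2k+j-\delta)\binom{n+1}2-\lambda n^2/2}\,C,\qquad
C=\frac{(-p;p)_\infty^\delta\prod_{i\ge0}E_0(p^i)}{(p;p)_\infty}.
\]
The sum in (d) is therefore
\[
C\sum_{n\ge0}(-1)^np^{M\binom{n+1}2-n\rho}\bigl(1-p^{(2n+1)\rho}\bigr)
=C\sum_{n\in\mathbb Z}(-1)^np^{M\binom{n+1}2-n\rho}.
\]
By Jacobi's triple product identity \cite[Theorem 2.8]{A76}, the bilateral sum equals $(p^\rho,p^{M-\rho},p^M;p^M)_\infty$. This gives \eqref{product}. \qed

\section{Proof of Theorem \ref{main}}

If $\delta=1$, let $\mathcal B$ be the set of overpartitions counted by $\overline B_j$. If $\delta=0$, let $\mathcal B$ be the set of partitions counted by $B_j$, with a bar placed on each part not divisible by $\eta$. In both cases, $\mathcal B$ consists of the overpartitions whose non-overlined parts are multiples of $\eta$, whose overlined parts have residues in $R$, and which satisfy (B2)--(B4) in the sense of Definition \ref{defOB}.

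We encode an overpartition with parts of these two kinds by the {\it word}
\[
w=(S_0,f_1,S_1,f_2,S_2,\ldots).
\]
Here $f_i\ge0$ is the number of non-overlined parts $i\eta$, and $S_i$ is the set of $a\in R$ for which $\overline{i\eta+a}$ is a part. In particular $S_0\subseteq R_0$. With $f_0=0$, the weight is
\begin{equation}\label{weight}
|w|=\sum_{i\geq0}\bigl(i\eta(f_i+|S_i|)+\sigma(S_i)\bigr).
\end{equation}

The parity condition is handled by rounding up the $f_i$. Put $g_0=k-r\ge0$, and for $i\ge1$ let $g_i$ be the least integer with
\begin{equation}\label{g}
g_i\ge f_i\quad\text{and}\quad g_{i-1}+|S_{i-1}|+g_i\equiv k-1\pmod\nu.
\end{equation}
When $j=1$, this just says $g_i=f_i$. For a set $S$, let $S^{\le a}$ and $S^{>a}$ consist of its elements that are $\le a$ and $>a$, respectively. Define
\[
t_i=k-g_i-|S_i|,\qquad h_i(a)=|S_{i-1}^{>a}|+g_i+|S_i^{\le a}|,
\]
and consider, for $i\ge1$, the conditions
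\begin{align*}
({\rm I}_i)&\qquad g_{i-1}+|S_{i-1}|+g_i\le k-1,\\
({\rm II}_i)&\qquad h_i(a)\le k-1\quad\text{for all integers }0\le a<\eta.
\end{align*}
By \eqref{g}, $g_i$ is the least integer $\ge f_i$ that is congruent to $t_{i-1}-1$ modulo $\nu$. Therefore
\begin{equation}\label{Iequiv}
({\rm I}_i)\iff g_i\le t_{i-1}-1\iff f_i\le t_{i-1}-1.
\end{equation}

Theorem \ref{main} reduces to two statements. The first is a translation of the definition of $\mathcal B$.

\begin{lem}\label{translate}
A word encodes a member of $\mathcal B$ if and only if it satisfies $({\rm I}_i)$ and $({\rm II}_i)$ for all $i\ge1$.
\end{lem}

For $m\ge0$, let $\mathcal W_m$ be the set of finite words $(S_0,f_1,S_1,\ldots,f_m,S_m)$ that satisfy $({\rm I}_i)$ and $({\rm II}_i)$ for $1\le i\le m$. For $m\ge1$, let $\mathcal F_m$ be the set of words of the same length that fail $({\rm II}_m)$ but satisfy all the other conditions on this list. Both sets are finite. The second statement is the heart of the proof.

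\begin{thm}\label{involution}
For $m\ge1$ there is an involution $w\mapsto w'$ on $\mathcal F_m$ such that
\[
t_m(w')=-t_m(w)\quad\text{and}\quad |w'|=|w|+(m+1)\eta\,t_m(w).
\]
\end{thm}

\subsection{Proof of Theorem \ref{main} from Lemma \ref{translate} and Theorem \ref{involution}}

For $m\ge0$, put
\[
T_m=\sum_{w\in\mathcal W_m}q^{|w|}H_{t_m(w)}(p^{m+1}).
\]
On $\mathcal W_0$ we have $t_0=r-|S_0|\ge0$, because $r\ge\lambda$. By Theorem \ref{series}(d), $T_0$ is the product \eqref{product}. On $\mathcal W_m$ with $m\ge1$ we have $1\le t_m\le k$, by $({\rm II}_m)$ with $a=\eta-1$.

We may thus expand every term of $T_{m-1}$ by Theorem \ref{series}(c), with $x=p^m$. By \eqref{Iequiv}, this appends to each word all pairs $(f_m,S_m)$ allowed by $({\rm I}_m)$, and the integer $g$ in (c) is $g_m$. Hence
\[
T_{m-1}=T_m+\sum_{w\in\mathcal F_m}q^{|w|}H_{t_m(w)}(p^{m+1}).
\]
By Theorem \ref{series}(a), the involution of Theorem \ref{involution} sends each term of the last sum to its negative. So that sum vanishes, and $T_m=T_0$ for all $m$.

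Now let $m\ge1$ and $w\in\mathcal W_m$, and append $f_{m+1}=0$ and $S_{m+1}=\emptyset$. Condition $({\rm I}_{m+1})$ holds because $t_m\ge1$, and it implies $({\rm II}_{m+1})$ because $S_{m+1}$ is empty. Repeating this and using Lemma \ref{translate}, we see that $\mathcal W_m$ encodes exactly the members of $\mathcal B$ whose parts are all less than $(m+1)\eta$. Theorem \ref{series}(b) now gives
\[
T_0=T_m\equiv\sum_{w\in\mathcal W_m}q^{|w|}\equiv\sum_{\pi\in\mathcal B}q^{|\pi|}\pmod{q^{(m+1)\eta}}.
\]
Since $m$ is arbitrary, Theorem \ref{main} follows. \qed

\subsection{The windows and the proof of Lemma \ref{translate}}

In the ordered set $0<\overline0<1<\overline1<\cdots$, we call the intervals
\[
[(i-1)\eta,\ i\eta]\quad\text{and}\quad\bigl(\,\overline{(i-1)\eta+a},\ \overline{i\eta+a}\,\bigr]\qquad(i\ge1,\ 0\le a<\eta)
\]
{\it windows}. They contain $f_{i-1}+|S_{i-1}|+f_i$ parts and $|S_{i-1}^{>a}|+f_i+|S_i^{\le a}|$ parts, respectively. Each window contains a point $i\eta$ with $i\ge1$.

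If two parts $y\ge z$ lie in a common window, then $y\le z+\eta$, strictly if $y$ is overlined. The converse holds too: take the window with right endpoint $y$, or take $[0,\eta]$ if $y<\eta$. Hence (B2) says that each window contains at most $k-1$ parts. Given (B2), condition (B4) imposes its congruence on the parts of each window that contains exactly $k-1$ parts.

Suppose that $j=0$, so that $k\ge2$. Let $W$ be a window with exactly $k-1$ parts, and let $i\eta\in W$ with $i\ge1$. Let $b$ be the number of overlined parts in $W$ that are greater than $i\eta$. Exactly $f_i+b$ of the parts $y$ in $W$ have $\lfloor y/\eta\rfloor=i$, and the others have $\lfloor y/\eta\rfloor=i\pm1$. So the left side of the congruence in (B4) has the parity of $i(k-1)+(k-1-f_i-b)$. The right side is $r-1+|S_0|+\cdots+|S_{i-1}|+b$. The congruence therefore reads
\[
f_i\equiv r-1+(i-1)(k-1)+|S_0|+\cdots+|S_{i-1}|\pmod2.
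\]
By \eqref{g} and induction on $i$, the expression on the right has the parity of $g_i$. So the congruence holds exactly when $f_i=g_i$.

Put $\varepsilon_i=g_i-f_i\in\{0,\nu-1\}$ for $i\geq1$. We have shown that (B2) and (B4) together are equivalent to the following statement:
\begin{equation}\label{window}
\text{for $i\ge1$, each window containing $i\eta$ has at most $k-1-\varepsilon_i$ parts.}
\end{equation}
This equivalence also holds for $j=1$, where (B4) is void and $\varepsilon_i=0$. There are three kinds of window to examine.

\medskip
\noindent Case 1: The half-open windows. For these, \eqref{window} is precisely $({\rm II}_i)$.

\medskip
\noindent Case 2: The window $[(i-1)\eta,i\eta]$ with $i\ge2$. If it has $N$ parts, then \eqref{window} asks that $N+\max(\varepsilon_{i-1},\varepsilon_i)\le k-1$, while $({\rm I}_i)$ asks that $N+\varepsilon_{i-1}+\varepsilon_i\le k-1$. The second left side exceeds the first by less than $\nu$, and it is congruent to $k-1$ modulo $\nu$. So the two requirements are equivalent.

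\medskip
\noindent Case 3: The window $[0,\eta]$. Condition (B3) says $f_1\le t_0-1$, which is $({\rm I}_1)$ by \eqref{Iequiv}. It gives $|S_0|+g_1\le r-1\le k-1$, so \eqref{window} adds nothing here.

\medskip
Thus (B2)--(B4) hold if and only if all the $({\rm I}_i)$ and $({\rm II}_i)$ do. \qed

\subsection{The tail exchange and the proof of Theorem \ref{involution}}

Let $w\in\mathcal F_m$. By $({\rm I}_m)$ we have $h_m(-1)=|S_{m-1}|+g_m\le k-1$. Also $h_m(a)\le h_m(a-1)+1$ for all $a$. As $({\rm II}_m)$ fails, there is a least $a\ge0$ with $h_m(a)=k$. For this $a$, put
\[
d=t_m(w)=h_m(a)-g_m-|S_m|=|S_{m-1}^{>a}|-|S_m^{>a}|.
\]

\begin{defi}[The tail exchange]
The word $w'$ is obtained from $w$ by replacing its last three entries with
\[
S'_{m-1}=S_{m-1}^{\le a}\cup S_m^{>a},\qquad f'_m=f_m+d,\qquad S'_m=S_m^{\le a}\cup S_{m-1}^{>a}.
\]
\end{defi}

We mark quantities attached to $w'$ by a prime, and verify the theorem in three steps.

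\medskip
{\bf Step 1:} {\it $w'$ is a word, and the two formulas hold.} We have
\[
f_m'\ge g_m-(\nu-1)+d=K-|S_m|\ge0.
\]
Only elements greater than $a\ge0$ are moved, so $S'_0\subseteq R_0$ even when $m=1$. Hence $w'$ is a word. Clearly $g_i'=g_i$ for $i<m$. Since $|S'_{m-1}|=|S_{m-1}|-d$, definition \eqref{g} gives
\begin{equation}\label{gprime}
g'_m=g_m+d=k-|S_m|.
\end{equation}
As $|S_m'|=|S_m|+d$, it follows that $t_m(w')=-d$. By \eqref{weight},
\[
|w'|-|w|=-(m-1)\eta d+2m\eta d=(m+1)\eta d.
\]

{\bf Step 2:} {\it $w'$ satisfies the conditions other than $({\rm II}_m)$.} The only ones that involve the altered entries are $({\rm I}_m)$ and, if $m\ge2$, $({\rm II}_{m-1})$. The first is preserved because $|S'_{m-1}|+g'_m=|S_{m-1}|+g_m$. By \eqref{gprime}, it can be written
\begin{equation}\label{key}
g_{m-1}+|S'_{m-1}|\le|S_m|-1.
\end{equation}
For the second, note that $h'_{m-1}(b)=h_{m-1}(b)$ when $b\le a$. When $b>a$, the sets $S'_{m-1}$ and $S_m$ have the same elements above $b$. Removing these from both sides of \eqref{key} gives $g_{m-1}+|(S'_{m-1})^{\le b}|\le|S_m^{\le b}|-1$. Hence
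\[
h'_{m-1}(b)\le|S_{m-2}^{>b}|+|S_m^{\le b}|-1\le|R|-1\le k-1,
\]
because $S_{m-2}^{>b}$ and $S_m^{\le b}$ are disjoint subsets of $R$.

\medskip
{\bf Step 3:} {\it $w'\in\mathcal F_m$ and $(w')'=w$.} For $b\le a$, the three summands of $h_m(b)$ change by $-d$, $d$ and $0$, so $h'_m(b)=h_m(b)$. Thus $w'$ fails $({\rm II}_m)$, and it does so first at the same $a$. A second exchange restores both sets and replaces $f'_m$ by $f'_m-d=f_m$.

This proves Theorem \ref{involution}, and with it Theorems \ref{main} and \ref{AB}. \qed

\section{Example}

Take $j=\delta=0$, $\eta=5$, $R=\{1,2,3,4\}$, $k=5$, $r=4$ and $m=2$. The partition $(11,10,9,8,4)$ of $42$ has the word
\[
w=(\{4\},\,0,\,\{3,4\},\,1,\,\{1\}),\qquad (g_0,g_1,g_2)=(1,0,2).
\]
It satisfies $({\rm I}_1)$, $({\rm II}_1)$ and $({\rm I}_2)$, but $h_2(0)=4$ and $h_2(1)=5$. So $w\in\mathcal F_2$, with $a=1$ and $d=2$. In terms of Definition \ref{defB}, the parts $11,10,9,8$ violate (B4), since $2+2+1+1\not\equiv3+4\pmod 2$.

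The tail exchange gives
\[
w'=(\{4\},\,0,\,\emptyset,\,3,\,\{1,3,4\}),\qquad (g'_0,g'_1,g'_2)=(1,0,4).
\]
This is the partition $(14,13,11,10,10,10,4)$ of $72$, which violates (B2). It has $a=1$ and $t_2(w')=-2$. The two words contribute
\[
q^{42}H_2(q^{15})+q^{72}H_{-2}(q^{15})
\]
to $T_1-T_2$, and this is zero because $H_{-2}(q^{15})=-q^{-30}H_2(q^{15})$.

\begin{thebibliography}{99}

\bibitem{A68} G.E. Andrews, On $q$-difference equations for certain well-poised basic hypergeometric series, Quart. J. Math. Oxford Ser. (2) 19 (1968) 433--447.

\bibitem{A69} G.E. Andrews, A generalization of the classical partition theorems, Trans. Amer. Math. Soc. 145 (1969) 205--221.

\bibitem{A74} G.E. Andrews, On the general Rogers-Ramanujan theorem, Mem. Amer. Math. Soc. 152 (1974).

\bibitem{A76} G.E. Andrews, The Theory of Partitions, Addison-Wesley, 1976.

\bibitem{AB} G.E. Andrews and R.J. Baxter, A motivated proof of the Rogers-Ramanujan identities, Amer. Math. Monthly 96 (1989) 401--409.

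\bibitem{B79} D.M. Bressoud, A generalization of the Rogers-Ramanujan identities for all moduli, J. Combin. Theory Ser. A 27 (1979) 64--68.

\bibitem{B80} D.M. Bressoud, Analytic and combinatorial generalizations of the Rogers-Ramanujan identities, Mem. Amer. Math. Soc. 24 (227) (1980).

\bibitem{CL} S. Corteel and J. Lovejoy, Overpartitions, Trans. Amer. Math. Soc. 356 (2004) 1623--1635.

\bibitem{CLM} S. Corteel, J. Lovejoy and O. Mallet, An extension to overpartitions of the Rogers-Ramanujan identities for even moduli, J. Number Theory 128 (2008) 1602--1621.

\bibitem{GV} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, Adv. Math. 58 (1985) 300--321.

\bibitem{HJZ1} T.Y. He, K.Q. Ji and A.X.H. Zhao, Overpartitions and Bressoud's conjecture, I, arXiv:1910.08224.

\bibitem{HJZ2} T.Y. He, K.Q. Ji and A.X.H. Zhao, Overpartitions and Bressoud's conjecture, II, arXiv:2001.00162.

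\bibitem{Kim} S. Kim, Bressoud's conjecture, Adv. Math. 325 (2018) 770--813.

\bibitem{KY} S. Kim and A.J. Yee, Partitions with part difference conditions and Bressoud's conjecture, J. Combin. Theory Ser. A 126 (2014) 35--69.

\bibitem{Lin} B. Lindstr\"om, On the vector representations of induced matroids, Bull. London Math. Soc. 5 (1973) 85--90.

\bibitem{LM} J. Lovejoy and O. Mallet, Overpartition pairs and two classes of basic hypergeometric series, Adv. Math. 217 (2008) 386--418; arXiv:0709.1565.

\end{thebibliography}

\end{document}
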